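# Morava K-theory and Chow groups up to codimension $p+p^2+\dots+p^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov and Semenov constructed surjective operations from the Morava K-theory $K(n)$ to Chow groups modulo torsion in codimensions at most $p^n$. Sechin lifted them to the Chow groups themselves, in the same range. We show that the optimal range at height $n$ is $N=p+p^2+\dots+p^n$. It is attained by an explicit finite thickening of $K(n)$ and by the Johnson–Wilson theory $E(n)$, and no free theory of height at most $n$ exceeds it. For the original $K(n)$, we deduce that surjectivity of pull-backs and finite generation pass from $K(n)$ to $\mathrm{CH}^i$ for all $i\le N$.

## 1. Introduction

The base field $F$ has characteristic $0$. Varieties are smooth and quasi-projective unless stated otherwise. Fix a prime $p$ and $n\ge1$, and put
$$e_j=\frac{p^j-1}{p-1},\qquad e=e_n,\qquad N=pe=p+p^2+\dots+p^n .$$
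We write $\mathrm{CH}$ for Chow groups with $\mathbb Z_{(p)}$-coefficients and $\mathrm{Ch}=\mathrm{CH}/p$. An *operation* is a family of maps of sets commuting with pull-backs.

Let $BP^*$ be algebraic Brown–Peterson theory, with coefficient ring $\mathbb Z_{(p)}[v_1,v_2,\dots]$ on the Hazewinkel generators. Let $\mathrm{pr}:BP^i\to \mathrm{CH}^i$ be the canonical surjection.

The theory $K(n)$ is obtained by sending $v_n$ to $1$ and the other $v_j$ to $0$. It is the theory of [PS], with the periodicity element set equal to $1$. The theory $E(n)$ is obtained by inverting $v_n$ and killing $v_j$ for $j>n$.

### Previous results

* Petrov and Semenov [PS, Theorem 3.2] constructed surjective operations $K(n)\to \mathrm{CH}^i/\text{torsion}$ for $i\le p^n$, additive in the sense of Witt vectors. They deduced [PS, Corollary 3.4] that if $X$ is projective, $X_E$ is cellular and $K(n)(X)\to K(n)(X_E)$ is onto, then $\mathrm{CH}^i(X)\to\mathrm{CH}^i(X_E)$ is onto for $i\le p^n$.
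* Sechin [S1, S2] constructed Chern classes $K(n)\to\mathrm{CH}^i$ which generate all operations. He proved that they are surjective for $i\le p^n$.
* Sechin and Semenov [SS, Theorem 7.23] considered geometrically cellular projective $X$ with $K(n)(X)\cong K(n)(X_{\bar F})$ under restriction. They proved that the torsion of $\mathrm{CH}^i(X)$ is finite for $i\le p^n$.

To my knowledge, $p^n$ is the best range previously obtained in each of these statements. We replace it by $N$, which is larger for all $n\ge2$. For $p=2$, the range grows from $2^n$ to $2^{n+1}-2$.

### New results

Let
$$R=\mathbb Z_{(p)}[\pi]/\big(\pi(\pi^e-p)\big),$$
a free $\mathbb Z_{(p)}$-module with basis $1,\pi,\dots,\pi^e$. Define a theory $\mathcal K$ with coefficient ring $R$ by specializing $BP$:
$$v_j\longmapsto \pi^{e-e_j}\quad(1\le j\le n),\qquad v_j\longmapsto0\quad(j>n).$$
Then $\mathcal K/\pi\mathcal K=K(n)$, and there is a morphism $E(n)\to\mathcal K$.

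For a theory $A$, let $\tau^iA(X)$ be the submodule generated by the images of the cobordism groups $\Omega^j(X)$, $j\ge i$. There is a canonical map $\mathrm{CH}^i\to\mathrm{gr}^iA=\tau^iA/\tau^{i+1}A$.

Put $\varepsilon=(-1)^e$ and $C(x,y)=\big((x+y)^p-x^p-y^p\big)/p\in\mathbb Z[x,y]$.

**Theorem A.** *Let $A$ be $\mathcal K$ or $E(n)$. There are operations $\kappa_i:A\to\mathrm{CH}^i$ for $0\le i\le N$ and an additive operation $\chi:A\to \mathrm{CH}^e$. They commute with field extensions and have the following properties.*

1. *$\kappa_i$ is additive for $i<N$, and*
$$\kappa_N(\alpha+\beta)=\kappa_N(\alpha)+\kappa_N(\beta)-\varepsilon\, C(\chi(\alpha),\chi(\beta)).\tag{1}$$
*Thus $(\chi,\varepsilon\kappa_N)$ is a homomorphism to the Witt vectors of length two over $\mathrm{CH}^*$.*
2. *$\kappa_i(x)=\mathrm{pr}(x)$ for $x\in BP^i(X)$, and $\kappa_i$ vanishes on $\tau^{i+1}A$. The map $\mathrm{CH}^i\to\mathrm{gr}^iA$ is split injective.*
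3. *The map $(\kappa_0,\dots,\kappa_N):A(X)\to\bigoplus_{i\le N}\mathrm{CH}^i(X)$ is surjective for every $X$.*

The thickening is necessary: by Theorem E below, $K(n)$ has no surjective operation to $\mathrm{CH}^i$ for $i>p^n$. It does have one onto an explicit quotient. Let $P^k$ be the Steenrod operations on $\mathrm{Ch}$ [Br].

**Theorem B.** *For $p^n<i\le N$ there is a surjective operation*
$$K(n)\longrightarrow \mathrm{Ch}^i/D^i,\qquad D^i=\sum_{j=1}^{n-1}P^{\,e-e_j}\big(\mathrm{Ch}^{\,i-p^n+p^j}\big),$$
*which sends $x\in BP^i(X)$ to the class of $\mathrm{pr}(x)$. It is additive for $i<N$.*

The applications also concern the original $K(n)$. They need neither projectivity nor cellularity.

**Theorem C.** *Let $f:Y\to X$ be a morphism of varieties, or the projection $X_E\to X$ for a field extension $E/F$.*

1. *If $f^*$ is surjective on $K(n)$, it is surjective on $\mathrm{CH}^i$ for all $i\le N$. The same holds for $K(n)/p$ and $\mathrm{Ch}^i$. The bound $N$ is sharp for all $p$ and $n$.*
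2. *$\sum_{i\le N}\dim_{\mathbb F_p}\mathrm{Ch}^i(X)\le(e+2)\dim_{\mathbb F_p}K(n)(X)/p$.*
3. *If $K(n)(X)$ is finitely generated over $\mathbb Z_{(p)}$, so is $\mathrm{CH}^i(X)$ for all $i\le N$.*

**Corollary D.** *Let $X$ be projective and geometrically irreducible, with $K(n)$-motive a sum of Tate motives. Let $i\le N$. Then $\mathrm{CH}^i(X)$ is finitely generated. Moreover, $\mathrm{CH}^i(Y)\to\mathrm{CH}^i(Y_{F(X)})$ is surjective for every equidimensional, possibly singular, variety $Y$.*

*In particular, let $p=2$ and let $X$ be the quadric of a form of dimension greater than $2$ in the power $I^{n+2}(F)$ of the fundamental ideal. Then both conclusions hold for $i\le2^{n+1}-2$.*

For these quadrics, [SS] gives finiteness of the torsion for $i\le 2^n$. The assertion about $Y$ was known in this range for Pfister quadrics (Vishik) and for standard norm varieties (Karpenko–Merkurjev); see [KM].

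Finally, let $A=\Omega\otimes_{\mathbb L}\Lambda$ for any formal group law over a $\mathbb Z_{(p)}$-algebra $\Lambda$. Let $a_k$ be the coefficient of $x^{p^k}$ in the $p$-series $[p](x)$, so $a_0=p$. Put $I_k=(a_0,\dots,a_{k-1})$. We say that $A$ has *height at most $n$* if $I_{n+1}=\Lambda$. In that case put
$$S=\{1\le k\le n: a_k\notin I_k\},\qquad \nu(A)=\sum_{k\in S}p^k\le N.$$
For example, $\nu(K(n))=p^n$ and $\nu(\mathcal K)=\nu(E(n))=N$.

**Theorem E.** *Let $A$ have height at most $n$, and let $i>\nu(A)$.*

1. *There is a variety $U$ with $\mathrm{CH}^i(U)=\mathbb Z_{(p)}$ on which every operation $A\to\mathrm{CH}^i/(p,\text{torsion})$ vanishes identically.*
2. *There is a variety $X$ for which $\mathrm{CH}^i(X)\to \mathrm{gr}^iA(X)$ is not injective.*

So the range in Theorem A is optimal among all such theories, even modulo torsion.

### Method and credit

Correcting a Chern character by a $p$-th power is the idea of [PS]. Using Vishik's classification of operations to retain torsion follows [S1]. Dividing an unstably vanishing Steenrod operation by $p$ is the principle behind Vishik's symmetric operations [V2]. The threshold $N+1=e_{n+1}$ is familiar from Wilson's splitting theorem [W] and Sechin's structure theorem for cobordism [S3].

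The new ingredient is a lift of the Morava formal group law to the ramified ring $\mathbb Z_{(p)}[p^{1/e}]$. The denominators of its Chern character in codimensions below $N$ are small enough to be removed by the trace.

## 2. Preliminaries

A *free theory* is a theory $A=\Omega\otimes_{\mathbb L}\Lambda$. We use the following facts from [LM]: free theories satisfy localization, $\Omega^j(X)=0$ for $j>\dim X$, and $\Omega\otimes_{\mathbb L}\mathbb Z_{(p)}=\mathrm{CH}$. It follows that, when $\Lambda$ is a $\mathbb Z_{(p)}$-algebra, homogeneous cobordism classes lifting generators of $\mathrm{CH}^*(X)$ generate the $\Lambda$-module $A(X)$. It also follows that $\mathrm{pr}$ is bijective on zero-cycles.

Put $T_r=(\mathbb P^\infty)^r$. Write $z_1,\dots,z_r$ for the hyperplane classes in $A$, and $t_1,\dots,t_r$ for those in $\mathrm{CH}$. Then $A(T_r)=\Lambda[[z_1,\dots,z_r]]$, and $\mathrm{CH}^i(T_r)$ consists of the forms of degree $i$ in the $t_j$.

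**Vishik's theorem** ([V1, Theorem 5.1]; see [S2, §1] for this ungraded formulation). *Let $A$ be a free theory and $B$ an oriented theory with localization. Restriction to the $T_r$ is a bijection from zero-preserving operations $A\to B$ to families of zero-preserving maps $A(T_r)\to B(T_r)$, $r\ge0$, which commute with pull-backs along permutations, partial diagonals, partial Segre embeddings, partial point embeddings and partial projections.*

Call such a family *compatible*. By uniqueness, identities between operations may be checked on the $T_r$. This includes three kinds of identities that we need.

* Identities in two arguments, because $A\times A$ is the free theory with coefficients $\Lambda\times\Lambda$.
* Identities on a graded piece $BP^j$, by composing with the projection $BP^*\to BP^j$.
* Compatibility with a field extension $E/F$, because $X\mapsto\mathrm{CH}(X_E)$ is an oriented theory over $F$ with localization. For localization, note that every closed subset has a smooth projective envelope, and envelopes are stable under field extension.

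Let $\Lambda\to L$ be a homomorphism to a $\mathbb Q$-algebra. Let $b(t)\in L[[t]]$ be the exponential of the induced formal group law. For $f\in A(T_r)$ put
$$\mathrm{ch}_i(f)=\text{the degree } i\text{ part of } f(b(t_1),\dots,b(t_r)).$$
Since $b(s+t)$ is the formal sum of $b(s)$ and $b(t)$, this is a compatible family with values in $\mathrm{CH}^i\otimes L$. It remains compatible after applying a $\mathbb Q$-linear map $L\to\mathbb Q$ to the coefficients, because the pull-backs on the Chow side are linear substitutions with integer coefficients.

## 3. The ramified Chern character

Let $L=\mathbb Q[\pi]/(\pi^e-p)$, and let $\mathrm{ch}_i$ be the Chern character of $\mathcal K$ attached to $R\to L$. In $L$ we have
$$v_j=p\,\pi^{-e_j}\qquad(1\le j\le n).\tag{2}$$

**Lemma 1.** *There is a series $h(t)=t+\cdots\in t\,\mathbb Z[[t^{p-1}]]$ with $h(t)\equiv t-t^p \pmod p$ such that, for $\zeta^{p-1}=\pi^{-1}$,*
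$$b(t)\equiv\zeta^{-1}h(\zeta t)\pmod{t^{p^{n+1}}}.$$

*Proof.* The logarithm of $BP$ is $\sum_j m_jx^{p^j}$, where $m_0=1$ and
$$p\,m_j=v_j+\sum_{l=1}^{j-1}m_l\,v_{j-l}^{p^l}$$
(see [Ra, Appendix 2]). Let $\mu_j$ be the value of $m_j$ at $v_1=v_2=\dots=p$. Then
$$\mu_j=1+\sum_{l=1}^{j-1}\mu_l\,p^{p^l-1},$$
so $\mu_j$ is an integer congruent to $1$ modulo $p$.

Put $\ell(x)=\sum_j\mu_jx^{p^j}$, and let $h$ be its compositional inverse. Then $h\in t\,\mathbb Z[[t^{p-1}]]$. Modulo $p$ we have $\ell(x)-\ell(x)^p\equiv x$. Substituting $x=h(t)$ gives $h(t)\equiv t-t^p$.

Give $v_l$ the weight $e_l$. Then $m_j$ is a polynomial in $v_1,\dots,v_j$, homogeneous of weight $e_j$. By (2), its value in $L$ is $\mu_j\pi^{-e_j}$ for $j\le n$. So the logarithm over $L$ agrees with $\zeta^{-1}\ell(\zeta x)$ modulo $x^{p^{n+1}}$. Taking inverses proves the lemma. ∎

For a form $g\in\mathbb Z_{(p)}[z_1,\dots,z_r]$ of degree $c$, let $W_kg$ be the part of degree $c+k(p-1)$ of $g(h(t_1),\dots,h(t_r))$. It has coefficients in $\mathbb Z_{(p)}$. The total Steenrod operation sends $t_j$ to $t_j+t_j^p$. Hence, modulo $p$,
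$$W_kg\equiv(-1)^kP^k g(t),\qquad W_cg\equiv(-1)^cg(t)^p,\qquad W_kg\equiv0\quad(k>c).\tag{3}$$

Since $N<p^{n+1}$, Lemma 1 gives, for $i\le N$,
$$\mathrm{ch}_i(g)=\begin{cases}\pi^{-k}\,W_kg&\text{if } i=c+k(p-1)\text{ with an integer } k\ge0,\\ 0&\text{otherwise.}\end{cases}\tag{4}$$

Let $\lambda=\frac1e\mathrm{Tr}_{L/\mathbb Q}$. For $a\in\mathbb Z$, we have $\lambda(\pi^a)=p^{a/e}$ if $e\mid a$, and $\lambda(\pi^a)=0$ otherwise.

Every $f\in\mathcal K(T_r)$ has a unique expansion
$$f=\sum_{a=0}^e\sum_{c\ge0}\pi^af_{a,c},$$
with $f_{a,c}$ a form of degree $c$ over $\mathbb Z_{(p)}$. Define
$$\chi(f)=f_{0,e}(t_1,\dots,t_r).$$
The exponential of $K(n)$ is congruent to $t$ modulo $t^{p^n}$, and $e<p^n$. So $\chi$ is the composite of $\mathcal K\to K(n)$ with the degree $e$ Chern character of $K(n)$. In particular, it is a compatible family.

Now define compatible families with rational coefficients:
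$$\kappa_i=\lambda\circ\mathrm{ch}_i\quad(i<N),\qquad \kappa_N=\lambda\circ\mathrm{ch}_N-\frac{\varepsilon}{p}\,\chi^p.\tag{5}$$

**Lemma 2.** *For $i\le N$, the form $\kappa_i(f)$ has coefficients in $\mathbb Z_{(p)}$.*

*Proof.* By (4), $\lambda\,\mathrm{ch}_i(f)$ is the sum of the terms
$$\lambda(\pi^{a-k})\,W_kf_{a,c},\qquad i=c+k(p-1).$$
If $c=0$, the term vanishes unless $k=0$, and then it is integral.

If $c\ge1$, then $k(p-1)<N=pe\le2e(p-1)$, so $k<2e$. Therefore $\lambda(\pi^{a-k})$ is an integer unless $k=a+e$, in which case it equals $1/p$. In that case
$$k-c=pk-i=pa+(N-i)\ge0 .$$
If $a>0$ or $i<N$, then $k>c$, and $W_kf_{a,c}$ is divisible by $p$ by (3).

The only remaining term has $i=N$, $a=0$ and $k=c=e$. It equals $\frac1pW_ef_{0,e}$. By (3), it differs from $\frac\varepsilon p\chi(f)^p$ by an integral form. ∎

## 4. Proof of Theorem A

We construct the operations on $\mathcal K$. Those on $E(n)$ are obtained by composing with $E(n)\to\mathcal K$, and inherit all the properties.

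By Lemma 2 and Vishik's theorem, $\kappa_i$ and $\chi$ extend uniquely to operations on all varieties. Their formulas on the $T_r$ do not depend on the field, so they commute with field extensions.

**(1)** On the $T_r$, the maps $\chi$ and $\lambda\,\mathrm{ch}_i$ are additive. The assertions therefore hold there by (5), and hence everywhere. In the same way,
$$\chi(\pi\alpha)=0\quad\text{for all }\alpha\in\mathcal K(X).\tag{6}$$

**(2)** An element $x\in BP^j(T_r)$, $j\ge 0$, is a power series of order at least $j$. Its degree $j$ part has coefficients in $\mathbb Z_{(p)}$ and corresponds to $\mathrm{pr}(x)$. So, for $u\in R$,
$$\chi(ux)=0\ \ (j>e),\qquad \kappa_i(ux)=0\ \ (j>i),\qquad \kappa_j(ux)=\lambda(u)\,\mathrm{pr}(x)\ \ (j\le N).$$
Here we used $N>e$. These identities hold on all varieties by Vishik's theorem.

Together with part (1), they show that $\kappa_i$ is additive on $\tau^i$ and zero on $\tau^{i+1}$. Since $\lambda(1)=1$, the induced map $\mathrm{gr}^i\mathcal K\to\mathrm{CH}^i$ is left inverse to the canonical map.

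**(3)** Adding $x\in BP^j(X)$ to an element $\alpha$ does not change $\kappa_i(\alpha)$ for $i<j$, and it adds $\mathrm{pr}(x)$ to $\kappa_j(\alpha)$. For $j=N$ this uses formula (1) and $\chi(x)=0$. As $\mathrm{pr}$ is surjective, we can prescribe $\kappa_0(\alpha),\dots,\kappa_N(\alpha)$ one after another. ∎

## 5. Proof of Theorem B

Put $c=i-(p^n-1)$. Since $N=e+p^n-1$, we have $1\le c\le e\le p^n-1$. Let $CK^*=BP^*/(v_j:j\ne n)$ be connective Morava K-theory.

*Step 1: the map $CK^c\to K(n)$ has an additive natural left inverse $s$.*

On $T_r$ this map is injective. Its image consists of the series whose terms have degrees $c+m(p^n-1)$ with $m\ge0$. Because $1\le c\le p^n-1$, these are all the positive degrees congruent to $c$ modulo $p^n-1$.

The formal group law of $K(n)$ has terms only in degrees congruent to $1$ modulo $p^n-1$. So the pull-backs in Vishik's theorem preserve degrees modulo $p^n-1$. They also preserve constant terms. Projection onto the image is therefore a compatible additive family. It extends to the required operation $s$.

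*Step 2: for $1\le j<n$, $k=e-e_j$ and $y\in BP^{c+p^j-1}(X)$,*
$$\kappa_i(v_jy)\equiv(-1)^kP^k\mathrm{pr}(y)\pmod p.\tag{7}$$

It suffices to check this on $T_r$. Note that $c+p^j-1=i-k(p-1)$. The series $y$ is a sum of terms $v^Jg$, where $v^J=\prod v_l^{J_l}$ has weight $w=\sum J_le_l$, and $g$ is a form of degree $i-(k-w)(p-1)$ over $\mathbb Z_{(p)}$.

Terms with $w>k$, or involving some $v_l$ with $l>n$, contribute nothing. For the others, put $|J|=\sum J_l$. Then (2) and (4) give
$$\mathrm{ch}_i(v_jv^Jg)=\pi^k\cdot p^{|J|}\pi^{-w}\cdot\pi^{-(k-w)}W_{k-w}g=p^{|J|}\,W_{k-w}g .$$
Modulo $p$, only $J=0$ survives. Also $\chi(v_jy)=0$ by (6). Now (7) follows from (3).

*Step 3.* Consider the operation $BP^c\to\mathrm{Ch}^i/D^i$ induced by $\kappa_i$. By (1), (6) and (7), its value does not change when we add $v_jy$ with $j<n$. It does not change when we add $v_jy$ with $j>n$ either, since this element vanishes in $\mathcal K$. So it descends to an operation $\phi:CK^c\to\mathrm{Ch}^i/D^i$.

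We claim that $\phi\circ s$ is the required operation. If $x\in BP^i(X)$, then $x$ and $v_nx\in BP^c(X)$ have the same image in $\mathcal K(X)$, and also in $K(n)(X)$. Hence, modulo $p$ and $D^i$,
$$\phi(s(x))=\kappa_i(v_nx)=\kappa_i(x)=\mathrm{pr}(x).$$
This gives surjectivity. Additivity for $i<N$ follows from that of $s$ and $\kappa_i$. ∎

## 6. Applications

### Proof of Theorem C

Let $\mathfrak m=(p,\pi)\subset R$, so that $\mathcal K/\mathfrak m\mathcal K=K(n)/p$. If $\beta\in\mathfrak m\mathcal K(X)$, then $\chi(\beta)$ is divisible by $p$, by (6). So (1) gives
$$\kappa_i(\alpha+\beta)\equiv\kappa_i(\alpha)+\kappa_i(\beta)\pmod p$$
for all $\alpha$ and all $i\le N$. Applying this $p$ times gives $\kappa_i(\alpha+p\beta)\equiv\kappa_i(\alpha)$. Theorem A therefore yields a surjection of sets
$$M(X):=\mathcal K(X)/p\mathfrak m\mathcal K(X)\longrightarrow\bigoplus_{i\le N}\mathrm{Ch}^i(X),\tag{8}$$
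compatible with $f^*$.

The ring $R/p\mathfrak m$ is local with $p^{e+2}$ elements, and its maximal ideal is nilpotent. Hence a subset of $M(X)$ generates it as soon as its image generates $K(n)(X)/p$.

If $K(n)(X)/p$ has finite dimension $d$, it follows that $|M(X)|\le p^{(e+2)d}$. With (8), this proves part (2). If $f^*$ is surjective on $K(n)/p$, it is surjective on $M$, and hence on $\mathrm{Ch}^i$ for $i\le N$. This is the mod $p$ assertion of part (1).

For the integral assertions, fix $i\le N$. The degree $i$ Chern character of $K(n)$ has denominators bounded independently of $r$, since only finitely many products of coefficients of the exponential occur in it. Multiplying by a suitable $p^m$ and applying Vishik's theorem gives an additive operation $\delta:K(n)\to\mathrm{CH}^i$. It commutes with field extensions and equals $p^m\mathrm{pr}$ on $BP^i$. So its image contains $p^m\mathrm{CH}^i$.

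Suppose $f^*$ is surjective on $K(n)$. Then $f^*\mathrm{CH}^i(X)$ contains $\delta(K(n)(Y))$, and hence $p^m\mathrm{CH}^i(Y)$. The cokernel of $f^*$ is thus killed by $p^m$. It is also $p$-divisible, by the mod $p$ assertion. So it is zero.

Suppose $K(n)(X)$ is finitely generated. Then so is $p^m\mathrm{CH}^i(X)\subset\delta(K(n)(X))$. The quotient $\mathrm{CH}^i(X)/p^m$ is finite by part (2). This proves part (3).

*Sharpness in part (1).* Take a field $F$ with a nonzero mod $p$ symbol of degree $n+2$, for instance $\mathbb C(x_1,\dots,x_{n+2})$. Let $X$ be its standard norm variety, $E=F(X)$, and $\eta\in X(E)$ the generic point. Let $\rho$ be the Rost projector on $X$. We use three known facts.

* The map $\mathrm{CH}^{N+1}(X)\to\mathrm{CH}^{N+1}(X_E)$ is not surjective [KM, §4].
* The degree map on $\mathrm{CH}_0(X_E)$ is injective, and consequently $\rho_*[\eta]=[\eta]$ [KM, Theorem 1.2 and §2].
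* The projector $\rho$ lifts to cobordism [VY, §2], and the resulting $K(n)$-motive is a sum of Tate motives [PS, Proposition 4.1(1)].

Since $\mathrm{pr}$ is bijective on zero-cycles, $\rho_*[\eta]=[\eta]$ holds in $BP(X_E)$, and so in $K(n)(X_E)$. By the third fact, $[\eta]=\xi_E$ for some $\xi\in K(n)(X)$.

By localization, every element of $K(n)(X_E)$ is the restriction to the generic fibre of some $\gamma\in K(n)(X\times X)$. This restriction equals $(\gamma_E)_*[\eta]=(\gamma_*\xi)_E$. So restriction to $E$ is surjective on $K(n)$ but not on $\mathrm{CH}^{N+1}$.

The operation $\delta$ exists in every codimension, so this nonzero cokernel is killed by a power of $p$. Restriction is therefore not surjective on $\mathrm{Ch}^{N+1}$ either. ∎

### Proof of Corollary D

The group $K(n)(X)$ is finitely generated, and it does not change under field extension. By Theorem C, for $i\le N$ the group $\mathrm{CH}^i(X)$ is finitely generated and surjects onto $\mathrm{CH}^i(X_E)$ for every $E/F$.

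We now argue as in [KM, §2]. For $i\le N$ the external product
$$\bigoplus_j\mathrm{CH}^j(X)\otimes\mathrm{CH}^{i-j}(Y)\to\mathrm{CH}^i(X\times Y)$$
is surjective. To see this, assume $Y$ integral and use induction on $\dim Y$, together with the exact sequence
$$\bigoplus_{Y'}\mathrm{CH}^{i-1}(X\times Y')\to\mathrm{CH}^i(X\times Y)\to\mathrm{CH}^i(X_{F(Y)})\to0,$$
where $Y'$ runs over the prime divisors of $Y$.

The restriction $\mathrm{CH}^i(X\times Y)\to\mathrm{CH}^i(Y_{F(X)})$ is surjective and kills the summands with $j>0$. This proves the assertion about $Y$.

The quadric of a form in $I^{n+2}(F)$ has split $K(n)$-motive by [SS], which gives the last statement. ∎

## 7. Proof of Theorem E

We use the standard fact that, for $k\ge1$, the series $[p](x)$ is congruent modulo $I_k$ to a series in $x^{p^k}$ [Ra, Appendix 2]. In particular,
$$[p](x)\equiv a_kx^{p^k}\pmod{I_k,\ x^{p^k+1}}.\tag{9}$$

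### Part (1)

Steps 1–3 are an algebraic version of a computation with the Ravenel–Wilson relations [RW]. Step 4 uses the affine quadric model of a motivic sphere [ADF].

Put $B=\mathrm{CH}/(p,\text{torsion})$. This functor is homotopy invariant and satisfies $B(X\times\mathbb P^m)=B(X)[t]/(t^{m+1})$. For an operation $\phi:A\to B$ with $\phi(0)=0$, define an operation $\omega\phi$ by
$$\phi(\alpha z)=\omega\phi(\alpha)\,t\quad\text{on }X\times\mathbb P^1 .$$
There is no constant term, as one sees by restricting to a point of $\mathbb P^1$.

*Step 1: $\omega\phi$ is additive.* On $X\times\mathbb P^1\times\mathbb P^1$, restriction to the two axes shows that
$$\phi(\alpha z_1+\beta z_2)=\omega\phi(\alpha)t_1+\omega\phi(\beta)t_2+\gamma t_1t_2$$
for some $\gamma$. Restrict to the diagonal, where $t_1t_2=0$.

*Step 2: $\phi(\alpha z^m)=\omega^m\phi(\alpha)\,t^m$ on $X\times\mathbb P^m$.* On $X\times(\mathbb P^m)^m$, the polynomial $\phi(\alpha z_1\cdots z_m)$ vanishes when any $t_j$ is set to $0$. So it is divisible by $t_1\cdots t_m$. Restriction to $X\times(\mathbb P^1)^m$ shows that the coefficient of $t_1\cdots t_m$ is $\omega^m\phi(\alpha)$. Restriction to the diagonal kills all the other monomials.

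*Step 3: if $k\ge1$ and $\psi:A\to B$ is additive and kills $I_kA$, then $\omega^{p^k}\psi$ kills $I_{k+1}A$.*

Put $m=p^k$. The operation $\omega^m\psi$ is additive and kills $I_kA$, so we need only treat elements $a_k\alpha$. Let $f$ be the endomorphism of $X\times\mathbb P^m$ that raises the homogeneous coordinates to the $p$-th power. Then $f^*t=0$ in $B$. By (9), $f^*z=[p](z)\equiv a_kz^m$ modulo $I_k$. Since $\psi(\alpha z)$ is divisible by $t$, Step 2 gives
$$0=f^*\psi(\alpha z)=\psi(a_k\alpha z^m)=\omega^m\psi(a_k\alpha)\,t^m .$$
This proves Step 3.

By Step 1, $\omega\phi$ kills $pA=I_1A$. Apply Step 3 successively for $k\in S$, noting that $I_{k+1}=I_k$ for the other $k\le n$. We find that $\omega^{1+\nu(A)}\phi$ kills $I_{n+1}A=A$. Since $i>\nu(A)$,
$$\phi(u\,z_1\cdots z_i)=0\quad\text{on }(\mathbb P^1)^i,\text{ for all }u\in\Lambda.\tag{10}$$

*Step 4.* Let $U\subset\mathbb A^{2i+1}$ be the quadric $\sum_{j=1}^ix_jy_j=w(1-w)$. Let $Z\subset U$ be given by $x_1=\dots=x_i=w=0$.

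The variety $U$ is the complement of a split smooth hyperplane section in a split projective quadric of dimension $2i$. The closure of $Z$ is a maximal linear subspace. By localization, $\mathrm{CH}^*(U)$ is free with basis $1,[Z]$. Hence $A(U)=\Lambda+\Lambda[Z]$.

By Jouanolou's trick, choose an affine variety $Y$ which is a torsor under a vector bundle over $(\mathbb P^1)^i$. Let $T\subset Y$ be the fibre over a rational point, with ideal $\mathfrak a$. The conormal module $\mathfrak a/\mathfrak a^2$ is free of rank $i$. Lift a basis to $x_1,\dots,x_i\in\mathfrak a$.

The ideal $\mathfrak a/(x_1,\dots,x_i)$ is finitely generated and equal to its square, so it is generated by an idempotent. Thus there are $w,y_1,\dots,y_i$ with
$$\mathfrak a=(x_1,\dots,x_i,w),\qquad w(1-w)=\sum x_jy_j .$$
These functions define $g:Y\to U$ with scheme-theoretic preimage $g^{-1}(Z)=T$, which is smooth of codimension $i$. So $g^*[Z]=[T]=z_1\cdots z_i$ in $A(Y)$, and similarly in Chow groups. In particular, $g^*$ is injective on $B^i(U)=\mathbb F_p$.

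Now let $\phi:A\to B^i$ be any operation, and let $u_0,u\in\Lambda$. The operation $\alpha\mapsto\phi(u_0+\alpha)$ preserves zero, because $B^i(\operatorname{Spec}F)=0$. Applying (10) to it gives $g^*\phi(u_0+u[Z])=0$. Hence $\phi$ vanishes on $A(U)$.

### Part (2)

We use the Moore determinant, as is customary in the cobordism of elementary abelian groups. Put $S_0=S\cup\{0\}$ and $r=|S_0|$.

By (9), the coefficient of $x^j$ in $[p](x)$ lies in the ideal generated by the $a_k$ with $k\in S_0$ and $p^k\le j$. So we may write
$$[p](x)=\sum_{k\in S_0}a_k\varphi_k(x),\qquad\varphi_k(x)=x^{p^k}+\text{higher terms}.$$

Let $V$ be the complement of the zero section in $\mathcal O(p)$ over $\mathbb P^i$, and let $X=V^r$. Then
$$\mathrm{Ch}^*(X)=\mathbb F_p[t_1,\dots,t_r]/(t_1^{i+1},\dots,t_r^{i+1}),$$
and $[p](z_l)=0$ in $A(X)$ for each $l$.

Thus the square matrix $(\varphi_k(z_l))$ annihilates the vector $(a_k)_{k\in S_0}$. Its determinant is therefore killed by every $a_k$ with $k\in S_0$. These elements generate the unit ideal, so the determinant is zero.

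The leading form of the determinant is $\det(z_l^{p^k})$, of degree $\nu(A)+1$. It follows that
$$z_1^{\,i-\nu(A)-1}\det\big(z_l^{p^k}\big)\in\tau^{i+1}A(X).$$
The corresponding form in the $t_l$ has degree $i$ and is a signed sum of distinct monomials. It is nonzero in $\mathrm{Ch}^i(X)$. It is therefore a nonzero element of the kernel of $\mathrm{CH}^i(X)\to\mathrm{gr}^iA(X)$. ∎
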